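\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\co}{\mathrm c}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Approximation of reflected SPDEs]{Overcoming the order barrier for the stochastic heat equation with reflection}
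\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strong approximations of the stochastic heat equation with additive space-time white noise, reflected at zero in the sense of Nualart and Pardoux. The existing convergence theory passes through the supremum norm, and so cannot give more than order $1/4$ in time and $1/2$ in space. We construct an explicit, positivity preserving scheme of mean square order (almost) $1/2$ in time and (almost) $1$ in space. The estimate holds for spatial averages, where it is optimal among all methods using the same Wiener increments. After a linear Gaussian correction it also holds in $L^2(0,1)$. The scheme is a checkerboard Gibbs sampler for the three-dimensional Bessel bridge, and the proof converts the exact invariance of this measure into a strong error bound.

\bigskip
\noindent{\sc Mathematics Subject Classification (2020):} 60H15, 60H35, 65C30.
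\end{abstract}

\maketitle

\section{Introduction}

We study the numerical approximation of the reflected stochastic heat equation
\begin{equation}\label{eq:spde}
\partial_tu=\tfrac12\partial_x^2u+f(u)+\xi+\eta,\qquad u\ge0,\qquad \eta\ge0,\qquad\int u\,d\eta=0
\end{equation}
on $(0,T]\times(0,1)$, with zero Dirichlet boundary conditions and initial condition $u_0\geq0$. Here $\xi$ is space-time white noise and $\eta$ is a random measure that keeps $u$ nonnegative. Nualart and Pardoux \cite{NP} introduced this equation and proved that it is well posed. It describes the fluctuations of interfaces above a hard wall \cite{FO,LLTZ}. For $f=0$ it is reversible with respect to the three-dimensional Bessel bridge \cite{Zam}.

We use mesh size $n^{-1}$ and time step $n^{-2}$, so an error $n^{-\alpha}$ means order $\alpha$ in space and $\alpha/2$ in time. Without reflection, Gy\"ongy \cite{Gy} obtained the error $n^{-1/2}$ for finite differences. Davie and Gaines \cite{DG} showed that rectangular Wiener increments allow nothing better for point values, while spatial averages of the linear equation can be approximated with error $n^{-1}$. Gerencs\'er and Singh \cite{GS} reached the latter rate, up to $\eps$, for Allen--Cahn type equations in negative Besov norms. If one samples the stochastic convolution, as proposed in \cite{JK}, higher orders hold in function spaces too \cite{DGK,AGK}. In all of these works the drift is a regular function of $u$.

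Much less is known with reflection. Zhang \cite{Zh16} proved convergence of a lattice scheme, without a rate, allowing also for multiplicative noise. The basic tool is that the solution of an obstacle problem is a contraction of the obstacle in the supremum norm. In that norm the linear equation already has an error of at least $n^{-1/2}$. There is also reason to expect that standard schemes do no better for averages. Enforcing a constraint only on a grid displaces the wall by the size of one increment, as is known for reflected Brownian motion \cite{AGP}, and here that size is $n^{-1/2}$. To our knowledge, it has remained open whether any scheme for \eqref{eq:spde} converges strongly at a higher order.

We show that the order can be doubled. In the explicit finite difference scheme with the above step sizes, each new value is the midpoint of a Brownian bridge between two old values. We take the midpoint of a Bessel bridge instead, generated monotonically from the same Wiener increment. Theorem \ref{thm:main} gives the error $n^{-1+\eps}$ for this scheme, and Proposition \ref{prop:lb} shows that $n^{-1}$ cannot be improved with these increments. Bridge corrections are classical for killed diffusions \cite{Gob}, and Gibbs samplers of interfaces have been studied for their mixing times \cite{CLL}. What is new here is the strong error estimate.

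Let us describe the two ingredients of the proof. Let $Y$ be the difference between the spatial averages computed with meshes $1/n$ and $2/n$. In the manner of Lindeberg, we write $Y=\sum_z\delta_z$, where $\delta_z$ is the effect of changing the mesh in one microscopic space-time box $z$. The first ingredient is time reversal. We describe the future of $z$ by the driving noise, and its past by the noise of the reversed chain. Let $\E_z$ denote the average over the variables in the box, with the others fixed. Since both meshes preserve the same measure exactly, one can arrange that $\E_z\delta_z=0$. Hence
\begin{equation}\label{eq:idea}
\E Y^2=\sum_z\E\big[(Y-\E_zY)\,\delta_z\big],
\end{equation}
an identity of the kind used in Stein's method for concentration \cite{Cha}. A single box changes $Y$ by at most $n^{-3/2+\eps}$.

The second ingredient is the bound $\sum_z\E|\delta_z|\lesssim n^{-1/2+\eps}$, for a sum with about $n^3$ terms. Away from the wall we make each local error a second difference, so that it is very small in a negative norm. Near the wall the local errors have no such structure, but the linearised dynamics is absorbed there and collects only $n^\eps$ of them. Inserting the two bounds in \eqref{eq:idea} gives $\E Y^2\lesssim n^{-2+2\eps}$. The drift is added at the end by Girsanov's theorem and a product estimate in a negative H\"older space, as in \cite{GS,DGK}.

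Some questions remain. Our assumption on $u_0$ allows simple zeros but excludes $u_0\equiv0$. We treat second moments, bounded drifts and additive noise only. Finally, the lower bound concerns rectangular increments, and we do not know the best order when other functionals of the noise are allowed.

\section{Set-up and Statement}\label{sec:setup}

Let $\xi$ be a white noise on $\R_+\times\R$ and fix $T>0$. Let $\mathcal P_t$ be the Dirichlet heat semigroup of $\frac12\partial_x^2$ on $(0,1)$, and write $(\mathcal P*g)_t=\int_0^t\mathcal P_{t-s}g_s\,ds$. Let $O$ solve $\partial_tO=\frac12\partial_x^2O+\xi$ with Dirichlet boundary conditions and $O_0=u_0$.

We recall \cite[Theorem 1.4]{NP}. Let $\psi$ be continuous on $[0,T]\times[0,1]$, nonpositive at $t=0$ and zero at $x=0,1$. Then there is a unique continuous $v=\cS\psi\ge\psi$, vanishing at $t=0$ and at $x=0,1$, such that $(\partial_t-\frac12\partial_x^2)v$ is a nonnegative measure carried by $\{v=\psi\}$. For each $t$, the map $\cS$ is $1$-Lipschitz for the supremum norm on $[0,t]\times[0,1]$. The solution of \eqref{eq:spde} is characterised by
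\begin{equation}\label{eq:sol}
u=O+\mathcal P*f(u)+\cS\big(-O-\mathcal P*f(u)\big).
\end{equation}

\begin{assumption}\label{asn}
There is a constant $K$ such that the following hold.
\begin{enumerate}
\item[(a)] $f\in C^2(\R)$ and $|f|,|f'|,|f''|\le K$.
\item[(b)] $u_0:[0,1]\to[0,\infty)$ is deterministic, $K$-Lipschitz and vanishes at $0$ and $1$. For every $r>0$, the set $\{u_0\le r\}$ has Lebesgue measure at most $Kr$.
\end{enumerate}
\end{assumption}

For $a,b\ge0$, the midpoint of a three-dimensional Bessel bridge of length $2$ from $a$ to $b$ has the density
\[
\pi_{a,b}(y)\propto e^{-y^2}\,\frac{\sinh ay}{a}\,\frac{\sinh by}{b},\qquad y>0.
\]
Let $F_{a,b}$ be its distribution function and $\cN$ the standard normal distribution function. Set
\[
Q(a,b,\zeta)=F_{a,b}^{-1}(\cN(\zeta)),\qquad Q^\lin(a,b,\zeta)=\frac{a+b}2+\frac\zeta{\sqrt2}.
\]
For even $n$ the scheme lives on the sites $(k,i)$ with $k\ge0$, $0\le i\le n$ and $k+i$ even. It uses the independent standard normal variables
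\[
\zeta_k(i)=2^{-1/2}n^{3/2}\,\xi\big([\tfrac{k-1}{n^2},\tfrac k{n^2}]\times[\tfrac{i-1}n,\tfrac{i+1}n]\big).
\]
Put $X_0(i)=\sqrt n\,u_0(i/n)$ and $X_k(0)=X_k(n)=0$. At interior sites, with $a=X_{k-1}(i-1)$ and $b=X_{k-1}(i+1)$, put
\begin{equation}\label{eq:scheme}
X_k(i)=Q\Big(a,\;b,\;\zeta_k(i)+\frac{f(a/\sqrt n)+f(b/\sqrt n)}{\sqrt2\,n^{3/2}}\Big).
\end{equation}
The approximation is $U^n_t(x)=n^{-1/2}X_k(i)$, where $(k,i)$ is the site with $k=\lfloor n^2t\rfloor$ and $nx\in[i-1,i+1)$. Let $O^n$ be defined in the same way with $Q^\lin$ in place of $Q$ and with $f=0$. This is the explicit finite difference approximation of $O$.

\begin{theorem}\label{thm:main}
Let Assumption \ref{asn} hold and let $\eps>0$. There is $C=C(T,K,\eps)$ such that, for all even $n$, all $t\in(0,T]$ and all $\phi\in L^2(0,1)$,
\begin{align}
\big(\E\|u_t-(U^n_t+O_t-O^n_t)\|_{L^2(0,1)}^2\big)^{1/2}&\le Ct^{-1/4}n^{-1+\eps},\label{eq:main1}\\
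\big(\E|\langle u_t-U^n_t,\phi\rangle|^2\big)^{1/2}&\le Ct^{-1/4}n^{-1+\eps}\|\phi\|_{L^2(0,1)}.\label{eq:main2}
\end{align}
\end{theorem}

The proof is completed in Section \ref{sec:proof}.

\begin{remark}
The function $F_{a,b}$ is explicit in terms of $\cN$, so each step is one scalar inversion. Accuracy $\delta$ in \eqref{eq:main2} takes $\delta^{-3-\eps}$ steps, whereas the rate $n^{-1/2}$ requires $\delta^{-6}$. The correction $O_t-O^n_t$ in \eqref{eq:main1} is Gaussian, does not involve $f$ or the reflection, and is needed only at the output time.
\end{remark}

\begin{proposition}\label{prop:lb}
Let $f=0$ and $\phi(x)=\sin\pi x$. There is $c>0$ such that, for all large even $n$, every function $Z$ of the variables $\zeta_k(i)$ satisfies $\E|\langle u_T,\phi\rangle-Z|^2\ge cn^{-2}$.
\end{proposition}

\begin{proof}
Let $g\in L^2([0,T]\times[0,1])$ be the kernel of the first Wiener chaos of $\langle u_T,\phi\rangle$. By \cite{NP}, $u$ is the increasing limit of the solutions with $\eta$ replaced by $\lambda u^-$. For these, the Malliavin derivative $J$ of the tested solution solves a backward heat equation with nonnegative potential and terminal value $\phi$. Thus $\int_0^T\|\partial_xJ\|_{L^2}^2\le\|\phi\|_{L^2}^2$. Taking expectations and limits gives $g\in L^2(0,T;H^1_0)$.

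If a constant is added to $\xi$, then $\langle u_T,\phi\rangle$ is a nondecreasing function of that constant. It is unbounded above because $u\ge O$. Hence $\int g=\E[\langle u_T,\phi\rangle\,\xi([0,T]\times[0,1])]>0$, and so $\partial_xg\ne0$.

Conditioning on the $\zeta_k(i)$ preserves each chaos. The mean square error is therefore at least the squared distance from $g$ to the functions that, at each time, are constant in $x$ on each cell of width $2/n$. This squared distance is $(\frac13\|\partial_xg\|_{L^2}^2+o(1))n^{-2}$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

Until Section \ref{sec:drift} we take $f=0$ and work in the lattice units of \eqref{eq:scheme}, rescaling $\xi$ to a standard white noise. We write $\|\cdot\|_p$ for $\ell^p$ norms and $|(k,i)|=|k|^{1/2}+|i|$. Let $Pv(i)=\frac12(v(i-1)+v(i+1))$, and let $\Delta=4(P^2-1)$ be the second difference with step $2$.

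Given a large parameter $N$, put $\Lambda=\log N$. A quantity is \emph{negligible} if it is $O(N^{-A})$ for every $A$, and an event is negligible if its probability is. We write $Z\prec z$ if $\|Z\|_{L^p(\Omega)}\lesssim_{p,\eps}N^\eps z$ for all $p<\infty$ and $\eps>0$. This relation is stable under maxima of polynomially many variables. The variables we estimate have polynomially bounded moments, so negligible events can be discarded from expectations.

The function $Q$ is symmetric in $a,b$, and it extends smoothly to $a,b\in\R$ as an even function of each. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:Q}
Let $a,b\ge0$, $x=Q(a,b,\zeta)$, $q=Q-Q^\lin$ and $D=1+a+b+x$.
\begin{enumerate}
\item[(i)] $0\le\partial_aQ\le2^{-1/2}\partial_\zeta Q\le\frac12$, and $Q^\lin\le Q\le\frac{a+b}2+|\zeta|+C$.
\item[(ii)] $q\wedge1\lesssim e^{\zeta^2-ab}$. If $\Lambda$ is large, $a,b\ge\Lambda^2$ and $|\zeta|\le\Lambda$, then $q+|\nabla q|\le e^{-\Lambda^2}$.
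\item[(iii)] $x\wedge D^{-1}\lesssim\partial_\zeta Q\lesssim(1+|\zeta|)x$.
\item[(iv)] $\frac12-\partial_aQ\gtrsim D^{-4}e^{-3ax}$.
\end{enumerate}
\end{lemma}

\subsection*{Chains}
A \emph{chain} on an integer interval $I$ is a solution of
\[
X_k(i)=Q\big(X_{k-1}(i-1),X_{k-1}(i+1),\zeta_k(i)\big)
\]
with independent standard normal noises and fixed nonnegative boundary values. \emph{Edges} join $(k,i)$ to $(k-1,i\pm1)$. By Lemma \ref{lem:Q}(i), two chains with the same noise satisfy
\begin{equation}\label{eq:comp}
(X_k-\tilde X_k)^+\le P(X_{k-1}-\tilde X_{k-1})^+
\end{equation}
at their common interior sites. We \emph{confine} a chain to a subinterval by freezing its values at the ends of that subinterval. By \eqref{eq:comp}, after $k$ steps and at distance $d$ from the new ends, this changes the chain by at most $2e^{-d^2/2k}$ times the largest discrepancy at those ends.

If the ends of $I$ lie in $4\Z$, the \emph{coarse chain} $X^\co$ is defined in the same way with mesh $2$, time step $4$ and the map $Q^\co(a,b,\zeta)=\sqrt2\,Q(a/\sqrt2,b/\sqrt2,\zeta)$. By scaling, statements about chains apply to it as well. At times in $8\Z$ it lives on $4\Z$. We extend a configuration $x$ on $4\Z$ to $2\Z$ by
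\[
\iota x(i)=Q^\co\big(x(i-2),x(i+2),\beta(i)\big),\qquad i\in4\Z+2.
\]
Here $\beta$ is one fixed family of standard normal variables, independent of everything else. For $s\in8\Z$, the \emph{switched chain} $X^{[s]}$ equals $X^\co$ before time $s$ and then continues from $\iota X^\co_s$ as a fine chain. Both meshes take their noises from the same $\xi$.

\subsection*{The invariant measure}
Let $\mu$ denote the law of the Bessel bridge on $I$ with boundary values $a,b$, restricted to the sites in use. We use three standard facts.

First, for $a,b>0$, $\mu$ is the Brownian bridge conditioned on an event of probability $1-e^{-2ab/|I|}$.

Second, $\mu$ is the law of $|B|$, where $B$ is a Brownian bridge in $\R^3$ from $ae_1$ to a random point on the sphere of radius $b$. The density of that point is a nondecreasing function of its first coordinate. In particular $\mu(X(i)\le r)\lesssim r^3\operatorname{dist}(i,\partial I)^{-3/2}$, so that
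\begin{equation}\label{eq:count}
\sum_i\mu(X(i)\le r)\lesssim r^2,\qquad r\ge1.
\end{equation}

Third, $\mu$ has a log-concave density with respect to the Brownian bridge, by Pr\'ekopa's theorem. If $|I|$ is bounded, Caffarelli's contraction theorem \cite{Caf} makes $\mu$ a $C$-Lipschitz image of a standard Gaussian, uniformly in $a,b$. Interpolating two Gaussian samples by $g\cos\theta+g'\sin\theta$, as in \cite{Pis}, gives
\begin{equation}\label{eq:poinc}
\E\|\Theta(\mathsf x)-\Theta(\mathsf x')\|^p\lesssim_p\E\Big(\sum_i\|\partial_i\Theta(\mathsf x)\|\Big)^p,\qquad p\ge1,
\end{equation}
for independent $\mathsf x,\mathsf x'\sim\mu$ and $C^1$ maps $\Theta$ into any normed space. The same holds for a fixed Gaussian law.

\subsection*{Time reversal}
Inserting a midpoint by means of $Q$ or $Q^\co$ is a bijection from pairs (configuration, noise) to configurations with one more site. It maps $\mu\otimes N(0,1)$ to $\mu$. Its inverse deletes a site and returns a \emph{backward noise}. A step of the chain inserts the sites of one parity and deletes those of the other.

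Call a chain \emph{stationary} if $X_0\sim\mu$. In that case $(X_k,X_{k+1})\sim\mu$, and the backward noises satisfy
\[
X_j(i)=Q\big(X_{j+1}(i-1),X_{j+1}(i+1),\hat\zeta_j(i)\big).
\]
For each $k$, the variables $(\hat\zeta_j)_{j<k}$ are independent standard normals, independent of $X_k$. So the reversed process is again a stationary chain.

To leave equilibrium we use a Harnack inequality. Its proof, given in the Appendix, is a discrete version of the coupling argument of \cite{ATW}. For a continuum counterpart see \cite{Zh10}.

\begin{lemma}\label{lem:harnack}
Let $X^x$ and $X^y$ be chains started from $x$ and $y$, with the same boundary values. For $F\ge0$, $k\geq1$ and $p>1$,
\[
\E F(X^x_k)\le e^{C_p\|x-y\|_2^2/k}\big(\E F(X^y_k)^p\big)^{1/p}.
\]
\end{lemma}

\subsection*{The linear schemes}
On $I=[0,n]$ with initial condition $x_0=\sqrt n\,u_0(\cdot/n)$, let $L,L^\co,L^{[s]}$ be the versions of $X,X^\co,X^{[s]}$ with $Q$ replaced by $Q^\lin$. Extend all data to be odd and $2n$-periodic, and regard lattice functions as piecewise constant. Each linear scheme then propagates data by a random walk kernel. By the local limit theorem and Gaussian upper bounds, at time lag $\tau\ge1$ and distance $y$ this kernel differs from the heat kernel by at most
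\begin{equation}\label{eq:llt}
C\tau^{-1}e^{-cy^2/\tau}.
\end{equation}

\begin{lemma}\label{lem:lin}
For $t\le T$ and $p<\infty$,
\begin{equation}\label{eq:linmacro}
\sup_x\|O_t(x)-O^n_t(x)\|_{L^p(\Omega)}\lesssim n^{-1/2},\qquad
\|\langle O_t-O^n_t,\phi\rangle\|_{L^p(\Omega)}\lesssim\frac{\sqrt{\log n}}n\|\phi\|_{L^2}.
\end{equation}
Let $N=n\in4\Z$ and $\mathsf O(k,i)=\sqrt n\,O_{k/n^2}(i/n)$. Outside a negligible event, at all sites up to time $Tn^2$ and for $s\le k$,
\begin{equation}\label{eq:linmicro}
\begin{gathered}
|\mathsf O(z)-\mathsf O(z')|\le\Lambda|z-z'|^{1/2},\qquad |L-\mathsf O|\le\Lambda,\qquad|L^\co-\mathsf O|\le\Lambda,\\
|L^{[s]}_k-L_k|\le\Lambda(1+k-s)^{-1/4}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The function \eqref{eq:llt} has squared $L^2$ norm $O(\tau^{-3/2})$ and $L^1$ norm $O(\tau^{-1/2})$. Together with It\^o's isometry and the Lipschitz continuity of $u_0$, this gives \eqref{eq:linmacro}.

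In $L_k^{[s]}-L_k$ the noise kernels cancel for $\tau\le k-s$. Hence $\xi$ contributes a variance $O((1+k-s)^{-1/2})$, and so does $\beta$. The mean is $O((1+k)^{-1/4})$, since $|x_0(i)-x_0(j)|\lesssim|i-j|^{1/2}$. The increments of $\mathsf O$ have second moment $O(|z-z'|)$. Gaussian tails and a union bound give \eqref{eq:linmicro}.
\end{proof}

\section{A priori bounds for the linearised dynamics}\label{sec:apriori}

Call a stationary chain \emph{admissible} if, up to constant factors, $N^{3/4}\le|I|\le N^2$, its boundary values are at most $N^{2/3}$, and it runs for at most $N^2$ steps. The mean of $B$ then has slope $O(N^{-1/12})$. Let $\Omega_N$ be the event that all noises, all backward noises and all increments along edges are bounded by $\Lambda$. Its complement is negligible. Define the \emph{layer}
\[
\cL=\{(k,i):X_k(i)\le\Lambda^3\ \text{ or }\ \operatorname{dist}(i,\partial I)\le\Lambda\}.
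\]

Each edge carries two weights in $[0,\frac12]$. The forward weight is the partial derivative of the later value with respect to the earlier one. The backward weight is the same derivative for the reversed chain. Fix either family $w$ of weights. A \emph{flow} is a function $Z\ge0$, supported on interior sites, such that $\|Z_0\|_1\le1$ and
\[
Z_k(i)=\sum_\pm w_{(k-1,i\pm1),(k,i)}\,Z_{k-1}(i\pm1).
\]
Flows may also run in the reversed time direction, and their starting value may be random.

\begin{lemma}\label{lem:flow}
For an admissible chain, simultaneously for all flows,
\[
\sum_k\big(\|Z_k-PZ_{k-1}\|_1+\|\Delta Z_k\|_1+\|Z_k\one_\cL\|_1\big)\prec1.
\]
\end{lemma}

\begin{proof}
By reversibility we may assume that $Z$ runs forward. On all of $\Z$ we have $Z_k=PZ_{k-1}-\omega_k$ with $\omega_k\ge0$. Summing gives $\sum_k\|\omega_k\|_1\le1$. Since $\|\Delta P^k\|_{\ell^1\to\ell^1}\lesssim(1+k)^{-1}$, Duhamel's formula gives $\sum_k\|\Delta Z_k\|_1\lesssim\Lambda$.

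For the last sum, by linearity and a maximum over starting points, we may take $Z_0$ to be a fixed unit mass. Let $S$ be an independent simple random walk from that point, stopped at $\partial I$, with expectation $\mathbf E$. The sum equals $\mathbf E\mathcal T$, where
\[
\mathcal T=\sum_k\one\{(k,S_k)\in\cL,\ S_k\notin\partial I\}\prod_{j\le k}2w_{(j-1,S_{j-1}),(j,S_j)}.
\]
Fix $p\geq1$ and $\kappa\in(0,1/12)$. Call an edge \emph{absorbing} if the product of its two values is at most $50\kappa\Lambda$. By Lemma \ref{lem:Q}(iv), on $\Omega_N$ such an edge has $2w\le1-N^{-151\kappa}$. We show that visits to the layer lead to absorbing edges often enough.

\emph{Step 1: a chain $X^0$ with zero data satisfies $\E X^0_k(i)\lesssim k^{1/4}$.}
Let $m_k$ be the maximum of $\E X^0$ up to time $k$. Confine $X^0$ to $I\cap[i-d,i+d]$, where $d=\lceil2\sqrt k\rceil$. The confined chain lies below the stationary chain on this interval with zero boundary values, whose mean is $O(\sqrt d)$. A random walk travels distance $d$ by time $k$ with probability at most $1/4$. Thus \eqref{eq:comp} gives $m_k\le Ck^{1/4}+m_k/4$.

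\emph{Step 2: choice of a scale.}
Call $(k,i)$ \emph{regular} if there is a dyadic $\rho\in[N^\kappa,N^{2\kappa}]$ with
\begin{equation}\label{eq:regular}
\mathbf E_iX_k(S_{2\rho^2})\le X_k(i)+\lambda\sqrt\rho.
\end{equation}
There are $\nu\asymp\kappa\Lambda$ such scales. Write $X_k=|B|$, condition on the endpoints of $B$, and put
\[
\Gamma=\sum_\rho\rho^{-1/2}\,\mathbf E_i|B(S_{2\rho^2})-B(i)|.
\]
Then $\E\Gamma\lesssim\nu$. By Chebyshev's inequality for $S$, the Lipschitz constant of $\Gamma$ for the Cameron--Martin norm is at most $\|\sum_\rho g_\rho\|_{L^2(\R)}$, where $g_\rho(y)=\rho^{-1/2}(1\wedge2\rho^2y^{-2})$. This is $O(\sqrt\nu)$, because $\langle g_\rho,g_{\rho'}\rangle\lesssim(\rho/\rho')^{1/2}$ for $\rho\le\rho'$.

At an irregular site $\Gamma\ge\lambda\nu$. By Gaussian concentration this has probability at most $e^{-c(\lambda-C)^2\nu}$. So for a large constant $\lambda=\lambda(\kappa,p)$, all sites are regular outside an event of probability $O(N^{-2p})$.

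\emph{Step 3: reaching an absorbing edge.}
Suppose that $S$ is at a regular site $(k,i)\in\cL$, and condition on the chain and the walk up to time $k$. We claim that, with probability at least $cN^{-2\kappa}$, the walk crosses an absorbing edge or reaches $\partial I$ within $2N^{4\kappa}$ steps. This is clear if $\operatorname{dist}(i,\partial I)\le2N^{2\kappa}$.

Otherwise take $\rho$ as in \eqref{eq:regular}. By \eqref{eq:comp} and Step 1,
\[
\E X_{k+2\rho^2}(i)\le\Lambda^3+(\lambda+C)\sqrt\rho\le2\lambda\sqrt\rho.
\]
Let $X^-$ be the chain obtained by subtracting $A\rho^{-3/2}$ from each noise in the box
\[
\mathcal B=(k+\rho^2,k+2\rho^2]\times[i-\rho,i+\rho].
\]
Then $V=X-X^-\ge0$. If $q\le\rho^{-2}$ at every update of $X^-$ in $\mathcal B$, then $V_j\ge PV_{j-1}+\frac A2\rho^{-3/2}$ in $\mathcal B$. In that case
\[
X_{k+2\rho^2}(i)\ge V_{k+2\rho^2}(i)\ge cA\sqrt\rho.
\]
For $A=8\lambda/c$ this has probability at most $1/4$. Also, with probability at least $3/4$, all shifted noises in $\mathcal B$ satisfy $\zeta^2\le9\log\rho$.

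Hence with probability at least $1/2$, the chain $X^-$ has an update $x=Q(a,b,\zeta)$ in $\mathcal B$ with $q>\rho^{-2}$ and $\zeta^2\le9\log\rho$. Lemma \ref{lem:Q}(ii) gives $ab\le12\log\rho$, and then (i) gives $(a\wedge b)x\le24\log\rho$. So one edge of this update is absorbing. The shift has squared Euclidean norm $O(A^2)$. By the Cameron--Martin formula and Cauchy--Schwarz, $X$ itself has an absorbing edge ending in $\mathcal B$ with probability at least $c(A)$. The unstopped walk crosses any given edge ending in $\mathcal B$ with probability at least $c/\rho$. This proves the claim.

\emph{Step 4: conclusion.}
Start a trial of duration $\lceil2N^{4\kappa}\rceil$ whenever $S$ is at a regular site of $\cL$ and no trial is running. Call it a success if the event in Step 3 occurs. The number of trials between consecutive successes is dominated by a geometric variable of mean $O(N^{2\kappa})$. On $\Omega_N$, each success either ends the sum in $\mathcal T$ or multiplies the product by at most $1-N^{-151\kappa}$. On the exceptional events we use $\mathcal T\lesssim N^2$. Thus $\|\mathcal T\|_{L^p}\lesssim N^{157\kappa}$. Jensen's inequality finishes the proof, since $\kappa$ is arbitrary.
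\end{proof}

The next lemma controls how the past reacts to a local change of the present.

\begin{lemma}\label{lem:back}
In an admissible chain, resample $X_k$ inside an interval of bounded length, keeping $(\hat\zeta_j)_{j<k}$ fixed. The resulting initial condition $X'_0$ and noises $\zeta'$ satisfy
\[
\|X_0-X_0'\|_1+\sum_{j\le k}\|\zeta_j-\zeta_j'\|_1\prec1.
\]
\end{lemma}

\begin{proof}
The standard Gaussian vectors $\zeta_k$ and $\zeta'_k$ differ at boundedly many sites, which settles the term $j=k$. For the other terms, by \eqref{eq:poinc}, it suffices to bound the $\ell^1$ norm of the derivative $\partial$ with respect to a single value $X_k(i)$. The function $Z_j=\partial X_j$ is a flow running backward. In particular $\|\partial X_0\|_1\le1$. For $0<j<k$,
\[
\partial\zeta_j(y)=\frac{Z_j(y)-\partial_aQ\,Z_{j-1}(y-1)-\partial_bQ\,Z_{j-1}(y+1)}{\partial_\zeta Q},
\]
where the derivatives of $Q$ are those of the forward update $x=Q(a,b,\zeta_j(y))$.

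Lemma \ref{lem:Q}(i),(iii), applied to the backward update, gives $Z_j(y)\lesssim\big(1\wedge(1+|\hat\zeta_j(y)|)x\big)PZ_{j+1}(y)$. Applying the same statements to the forward update, we get
\[
|\partial\zeta_j(y)|\lesssim(D+|\hat\zeta_j(y)|)\,(PZ_{j+1}+PZ_{j-1})(y).
\]
This has polynomially bounded moments, so we may work on $\Omega_N$. If $a\wedge b<\Lambda^2$, the prefactor is $O(\Lambda^2)$ and the four neighbours of $(j,y)$ lie in $\cL$. Otherwise, by Lemma \ref{lem:Q}(ii), $\partial\zeta_j(y)$ equals $\sqrt2(Z_j-PZ_{j-1})(y)$ up to a negligible error, and
\[
Z_j-PZ_{j-1}=-\tfrac14\Delta Z_j-P(Z_{j-1}-PZ_j).
\]
Lemma \ref{lem:flow} bounds the sum in both cases.
\end{proof}

\section{Comparison of two meshes in equilibrium}\label{sec:eq}

This section is devoted to the central estimate.

\begin{proposition}\label{prop:eq}
Let $X^\co$ be admissible, let $m\geq0$ be a multiple of $8$, and let $m+N^2/8\le t\le N^2$. For every site $(t,i_0)$ and every $\eps>0$, the difference $Y=X^{[m]}_t(i_0)-X^{[0]}_t(i_0)$ satisfies
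\[
\E Y^2\lesssim N^{-1+\eps}.
\]
\end{proposition}

By \eqref{eq:comp} and $\|P^k\|_{\ell^1\to\ell^\infty}\lesssim k^{-1/2}$, both terms of $Y$ satisfy
\begin{equation}\label{eq:lip}
|\text{derivative with respect to any value or noise at a time}\le m|\lesssim N^{-1}.
\end{equation}
This includes the variables $\beta(i)$.

We first modify the noise so that both meshes reproduce affine functions. Let $\sigma(s)$ be $1$ on the first half and $-1$ on the second half of each unit time interval. The fine and coarse noises at $(k,i)$ are the integrals against $\xi(ds,dy)$ of
\begin{equation}\label{eq:test}
2^{-1/2}\one_{(k-1,k]}(s)\,\varphi\big(\sigma(s)\tfrac{y-i}2\big)\qquad\text{and}\qquad\tfrac14\one_{(k-4,k]}(s)\,\varphi\big(\sigma(s)\tfrac{y-i}4\big),
\end{equation}
with $\varphi=\one_{[-1/2,1/2]}$. A suitable translate of the second Daubechies scaling function \cite{Dau} is another bounded, compactly supported function $\varphi$ with orthonormal integer translates. It satisfies
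\begin{equation}\label{eq:repro}
\sum_{j\in\Z}g(j)\varphi(y-j)=g(y)\qquad\text{for all affine }g.
\end{equation}

\begin{lemma}\label{lem:noise}
Using this $\varphi$ in \eqref{eq:test} for $k\le m$ changes each term of $Y$ by a variable of second moment $O(N^{-1+\eps})$.
\end{lemma}

\begin{proof}
Regard one of the terms as a function $G$ of its noises up to time $m$, with everything else fixed. By scaling, we use the notation of the fine mesh. The cross-covariance $\mathsf C$ of the old and new noises $\zeta,\zeta'$ acts on each row as a convolution. Its kernel has finite range and sum $1$, and it is even because of $\sigma$.

Diagonalise $\mathsf C$, with eigenvalues $c_j\in[-1,1]$, and expand $G$ in Hermite polynomials. Since $1-\prod_jc_j^{\alpha_j}\le\sum_j\alpha_j(1-c_j)$, we obtain
\[
\E|G(\zeta)-G(\zeta')|^2\le2\E\langle\nabla G,(1-\mathsf C)\nabla G\rangle\lesssim\E\sum_{k\le m}\sum_i|\partial_{k,i+2}G-\partial_{k,i}G|^2,
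\]
where $\nabla G$ is extended by zero. We have $\partial_{k,i}G=J_k(i)\,\partial_\zeta Q$, where $J_k=\partial G/\partial X_k$ is a flow running backward and $\|J_k\|_\infty\lesssim N^{-1}$. On $\Omega_N$ and outside $\cL$, the factor $\partial_\zeta Q$ equals $2^{-1/2}$ up to a negligible error. Summation by parts therefore bounds the last double sum by
\[
CN^{-1}\sum_k\big(\|\Delta J_k\|_1+\|J_k\one_\cL\|_1\big)
\]
plus a negligible term. Now apply Lemma \ref{lem:flow}.
\end{proof}

We use the new noises for the rest of this section. Consider one time slab of length $8$. Its \emph{input} consists of a configuration $x\sim\mu$ on $4\Z$, the family $\beta$, and the white noise in the slab, all independent. Let $X'$ be the result of two coarse steps followed by $\iota$. Let $X''$ be the result of $\iota$ followed by eight fine steps. Both have law $\mu$ on $2\Z$. For an interval $W$, let $\cD(W)$ be the $\sigma$-algebra generated by the input outside the interior of $W$.

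The next lemma passes from $X''$ to $X'$ by local moves. Away from the wall, these moves conserve the moments $\fm(v)=\big(\sum_iv(i),\sum_i(i-p)v(i)\big)$.

\begin{lemma}\label{lem:hybrid}
There is a constant $\ell\in4\Z$ with the following property. Using additional independent randomness, one can construct configurations $H_p\sim\mu$, $p\in4\Z$, with $H_p=X''$ for $p\le\min I-\ell$ and $H_p=X'$ for $p\ge\max I$. With $W=[p-3\ell,p+3\ell]$, they satisfy:
\begin{enumerate}
\item[(a)] $H_p$ and $H_{p+4}$ agree outside the interior of $W$, and they have the same conditional law given $\cD(W)$.
\item[(b)] Let $E_p$ be the event that $[p-5\ell,p+5\ell]\subset I$ and $H_p\ge4\Lambda^2$ at both ends of $W$. Then $\E\big[\one_{E_p}|\fm(H_{p+4}-H_p)|\big]$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: hybrids.}
Take intervals with ends in $4\Z$, each labelled coarse or fine, and separated by at least $r_0$. The constant $r_0\in4\Z$ is chosen so that the functions \eqref{eq:test} belonging to different intervals have disjoint supports. A \emph{hybrid} $G$ is obtained by making two coarse steps confined to the coarse intervals, applying $\iota$, and making eight fine steps confined to the fine intervals.

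This is a composition of insertions and deletions, driven by independent noises. So $G\sim\mu$, and $G$ is independent of the pair formed by its backward noises and the component of $\xi$ orthogonal to the noises used. The composition and its inverse have finite range. Hence, if $W_1$ contains a large enough bounded neighbourhood of $W_0$, then $\cD(W_1)$ is determined by that pair and the values of $G$ outside the interior of $W_0$. Given $\cD(W_1)$ and these values, $G$ is therefore a Bessel bridge on $W_0$. Consequently,
\begin{equation}\label{eq:gibbs}
\text{two hybrids that agree outside $W_0$ have the same law given }\cD(W_1).
\end{equation}
The same holds in the \emph{linear model}, which has $Q^\lin$ and Brownian bridges in place of $Q$ and Bessel bridges.

Let $G_p$ be the hybrid that is coarse to the left of $p$ and fine to the right of $p+r_0$. These hybrids satisfy (a). We now correct them to obtain (b).

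\emph{Step 2: an identity in the linear model.}
We work on $\Z$. By \eqref{eq:repro}, for compactly supported input and affine $g$,
\begin{equation}\label{eq:mass}
\sum_igX'=\sum_igX''=2\sum_igx+\sum_ig\beta+\tfrac12\int g\,d\xi=:\mathcal M(g).
\end{equation}
A finitely supported sequence orthogonal to the affine functions is the second difference of a finitely supported sequence. For zero noise we have more precisely
\[
X'-X''=\big((2P^2-1)^2-P^8\big)\iota x=-(P^2-1)^2(P^4+2P^2-1)\,\iota x.
\]
Thus $X'-X''=\Delta\chi$, where $\chi$ is a linear function of the input with finite range. Moreover, $\chi(i)=0$ if near $i$ the input is \emph{flat}, meaning that $x$ is affine and the noises vanish. Put
\[
\bar X_p=X''+\Delta(\one_{(-\infty,p]}\chi),\qquad\text{so that}\qquad\fm(\bar X_{p+4}-\bar X_p)=0.
\]
The difference $G_p-\bar X_p$ is supported near $p$, depends only on the input near $p$, and vanishes if that input is flat. Let $d_p(g)=\sum_ig\,(G_p-\bar X_p)$.

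Now let the input be \emph{local} on a large interval $W_1$. This means that $x$ is a Brownian bridge from $0$ to $0$ on $W_1$, the noises are standard in $W_1$, and everything vanishes outside. Then $\sum g\bar X_p=\mathcal M(g)$ and $\sum gG_p=\mathcal M(g)+d_p(g)$. We claim that
\begin{equation}\label{eq:gamma}
\gamma_p(g):=\Var\big(\mathcal M(g)+d_p(g)\big)-\Var\mathcal M(g)=0.
\end{equation}

Enlarging $W_1$ adds an independent input that is flat near $p$, so $\gamma_p$ does not depend on $W_1$. By \eqref{eq:gibbs} it does not depend on $p$ either. It is therefore a quadratic form on affine functions that is invariant under translation by $4$. This forces $\gamma_p(g)=c\,(g')^2$.

Reflecting space and exchanging the two halves of each unit time interval maps the functions \eqref{eq:test} at $(k,i)$ to those at $(k,-i)$. So the mirror image of $G_p$ has the same variance defect $c\,(g')^2$. Finally, consider a hybrid that is coarse on a long interval and fine on both sides of it. Its pairing with $g$ is $\mathcal M(g)$ plus one local term from each interface. These two terms are independent, so its variance defect is $2c\,(g')^2$. By \eqref{eq:gibbs} it has the same law as $X''$. Hence $c=0$, which proves \eqref{eq:gamma}.

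Take $W_p=[p-\ell,p+\ell]$ with $\ell$ large. Given $\cD(W_p)$, the input of the linear model is a fixed input that is flat on $W_p$ plus a local one. So the moments of $G_p$ and of $\bar X_p$ over $[p-2\ell,p+2\ell]$ are conditionally Gaussian with the same mean. By \eqref{eq:gamma} they also have the same covariance. We can therefore couple two inputs $\omega,\omega^*$, each with this conditional law, so that
\begin{equation}\label{eq:couple}
\fm\big(G_p(\omega^*)-\bar X_p(\omega)\big)=0.
\end{equation}

\emph{Step 3: the correction.}
Return to the nonlinear model, with input $\omega$. Let $E_p'\in\cD(W_p)$ be the event that $[p-4\ell,p+4\ell]\subset I$ and $x\ge3\Lambda^2$ at both ends of $W_p$. On $E'_p$, the conditional law of the input is negligibly close in total variation to that of the linear model. We can thus draw $\omega^*$ with exactly the conditional law of $\omega$, such that \eqref{eq:couple} holds for the linear maps outside a negligible event. Outside $E_p'$ let $\omega^*=\omega$. Set $H_p=G_p(\omega^*)$, with the nonlinear map $G_p$.

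Then $H_p$ and $G_p$ have the same law given $\cD(W_p)$, and they agree outside a bounded neighbourhood of $W_p$. So (a) follows from \eqref{eq:gibbs}.

Outside a negligible event, all noises involved and all increments of the intermediate configurations are bounded by $\Lambda$. Then $E_p$ implies $E_p'\cap E_{p+4}'$. It also implies, by Lemma \ref{lem:Q}(ii), that the nonlinear and linear maps agree on $W$ up to a negligible error. Now (b) follows from \eqref{eq:couple} for $p$ and $p+4$, together with $\fm(\bar X_{p+4}-\bar X_p)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eq}]
For $k=0,8,\dots,m-8$, apply Lemma \ref{lem:hybrid} to the slab $[k,k+8]$ with $x=X^\co_k$. Let $\Phi$ map a configuration at time $k+8$ to the value at $(t,i_0)$ of the fine chain started from it. This map is $1$-Lipschitz for the supremum norm and depends only on later noise. We have $X^{[k+8]}_t(i_0)=\Phi(X')$ and $X^{[k]}_t(i_0)=\Phi(X'')$. Thus
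\[
Y=\sum_{k,p}\delta_{k,p},\qquad\delta_{k,p}=\Phi(H_{p+4})-\Phi(H_p).
\]

Fix $k$ and $p$. Let $\cG$ be generated by $\cD(W)$ and by the following variables, which are independent of the input of the slab:
\begin{itemize}
\item the white noise after time $k+8$;
\item the backward noises of $X^\co$ before time $k$;
\item the component of the white noise before time $k$ orthogonal to the coarse noises.
\end{itemize}
By Lemma \ref{lem:hybrid}(a), $\E[\delta_{k,p}\mid\cG]=0$.

Resample the input in $W$ with $\cG$ fixed. This changes boundedly many of the $\beta(i)$ and of the noises in the slab. By Lemma \ref{lem:back}, the changes of $X_0^\co$ and of the earlier coarse noises have $\ell^1$ norm $\prec1$. The changes of the earlier fine noises are linear functions of the latter, with bounded coefficients and finite range. Hence \eqref{eq:lip} gives $Y-\E[Y\mid\cG]\prec N^{-1}$. Up to a negligible term,
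\begin{equation}\label{eq:stein}
\E[Y\delta_{k,p}]=\E\big[(Y-\E[Y\mid\cG])\,\delta_{k,p}\big]\le N^{-1+\eps}\,\E|\delta_{k,p}|.
\end{equation}

It remains to bound $\E|\delta_{k,p}|$. We define a local average $\bar\Phi(H)$ for $H=H_p,H_{p+4}$. Outside $E_p$, average $\Phi$ over the Bessel bridge in $W\cap I$. For the definition on $E_p$, write a Brownian bridge $b$ on $W$ as its linear regression on $\fm(b)$ plus an independent remainder $b^\circ$. Since $\fm(b^\circ)=0$, we have $b^\circ=\Delta\psi$ for a Gaussian vector $\psi$ supported in $W$. Apply the same linear decomposition to $H$ minus its affine interpolation on $W$. Replace the remainder by an independent copy of $b^\circ$, and let $\bar\Phi(H)$ be the resulting average of $\Phi$.

Outside $E_p$ we have $\bar\Phi(H_p)=\bar\Phi(H_{p+4})$. On $E_p$ their difference is $O(|\fm(H_{p+4}-H_p)|)$, which is negligible in $L^1$ by Lemma \ref{lem:hybrid}(b).

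Let $J=\nabla\Phi(H)$. Outside $E_p$, all sites of $W\cap I$ lie in the layer of $H$, except on a negligible event, and we apply \eqref{eq:poinc}. On $E_p$, we replace the Bessel bridge by a Brownian bridge at negligible cost and apply \eqref{eq:poinc} to $\psi$. The gradient with respect to $\psi$ is $\Delta J$. Up to a negligible term, this gives
\[
\E|\Phi(H)-\bar\Phi(H)|\lesssim\E\sum_{i\in W}\big(|\Delta J(i)|+J(i)\one_\cL\big).
\]

Now $H\sim\mu$ is independent of $\Phi$. So $(H,J)$ has the law of $(X_{k+8},J_{k+8})$, where $X$ is a single stationary fine chain and $J_j=\partial X_t(i_0)/\partial X_j$. This $J$ is a flow. Summing over $k$ and $p$, Lemma \ref{lem:flow} gives $\sum_{k,p}\E|\delta_{k,p}|\lesssim N^\eps$. Summing \eqref{eq:stein} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $n\in4\Z$ be the large parameter, so that $\Lambda=\log n$. Let $I=[0,n]$, and start all chains from $x_0$. Then $X$ and $X^\co$ represent $U^n$ and $U^{n/2}$. Put
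\[
R=X-L,\qquad R^\co=X^\co-L^\co,\qquad R^{[s]}=X^{[s]}-L^{[s]},
\]
so that $R_k=PR_{k-1}+q$. Let $\Omega'$ be the event that \eqref{eq:linmicro} holds and all noises are bounded by $\Lambda$. On this event $0\le q\lesssim\Lambda$. We write $X_s^\co(i)$ for the value at a coarse site nearest to $i$.

\subsection{First order estimates}

\begin{lemma}\label{lem:first}
On $\Omega'$ we have $|R(z)-R(z')|\lesssim\Lambda|z-z'|^{1/2}$, and the same holds for $R^\co$. Moreover, $U^n-O^n\to u-O$ uniformly in probability, and the parabolic $\theta$-H\"older norm of $u$ has all moments for $\theta<1/2$.
\end{lemma}

\begin{proof}
Let $\psi$ be a lattice function that is nonpositive on the parabolic boundary. Let $v=\cS_n\psi$ solve $v_k=\max(Pv_{k-1},\psi_k)$ with zero data. The map $\cS_n$ is $1$-Lipschitz for the supremum norm. If $\psi$ has $\theta$-H\"older seminorm $H$, then $CHk^{\theta/2}$ and $CH(i\wedge(n-i))^\theta$ are supersolutions above $\psi$, so they dominate $v$. Comparing $v$ with its translates then shows that its seminorm is $O(H)$.

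Let $V=R-\cS_n(-L)$. Then $0\le V\le X$ and $V_k\le PV_{k-1}+q$. If $q>e^{-\Lambda^2}$, then by Lemma \ref{lem:Q}(ii) one of the two preceding values of $X$, and hence of $V$, is at most $2\Lambda$. Thus
\[
\|V_k\|_\infty\le\max\big(\|V_{k-1}\|_\infty+e^{-\Lambda^2},\ \tfrac12\|V_{k-1}\|_\infty+C\Lambda\big).
\]
It follows that $V\lesssim\Lambda$, and so $|R-\cS_n(-\mathsf O)|\lesssim\Lambda$. This gives the first claim, and the proof for $R^\co$ is the same.

In the original units, the functions $\cS_n(-\mathsf O)$ are equicontinuous. Each limit point has the defining properties of $\cS(-O)=u-O$. This gives the other two claims.
\end{proof}

Since $q\ge0$, Lemma \ref{lem:first} and \eqref{eq:linmicro} imply that on $\Omega'$, for $s'\ge s$ and $k\ge s$,
\begin{equation}\label{eq:high}
X^{[s']}_k(j)\ge X^\co_s(i)-C\Lambda\big(1+|(k,j)-(s,i)|\big)^{1/2}.
\end{equation}
The same bound holds for $X^\co$, and for $X$ when $s=0$.

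\subsection{Leaving equilibrium}

\begin{lemma}\label{lem:local}
Let $s\le s'$ be multiples of $8$, let $t\le Tn^2$ and put $m=t-s$. Assume that $8\le m\le8s$ and $t-s'\ge m/8$. For every interval $\mathcal C$ of length $\sqrt s$,
\[
\E\sum_{i\in\mathcal C}\Big(|X^{[s']}_t(i)-X^{[s]}_t(i)|^2+m^{-1/2}\Big)\one\{X^\co_s(i)\le\Lambda^4m^{1/4}\}\lesssim n^\eps.
\]
\end{lemma}

\begin{proof}
Denote the difference by $e_i$ and fix a small $\delta>0$. On $\Omega'$, Lemma \ref{lem:first} and $q\lesssim\Lambda$ give $|e_i|\lesssim\Lambda m$. This settles the case $s\le n^\delta$. If $m\le n^\delta$, it shows that $e_i^2\lesssim n^{3\delta}m^{-1/2}$, and we then omit the terms with $e_i$ below.

If $x_0>\Lambda^5s^{1/4}$ somewhere in $\mathcal C$, the indicators vanish on $\Omega'$ by \eqref{eq:high}. Assume the contrary. Put $\varrho=\Lambda^{2/3}$, so that $e^{-c\varrho^2}$ is negligible while $e^{C\varrho}\lesssim n^\delta$. Let $I'$ be the $10\varrho\sqrt s$-neighbourhood of $\mathcal C$ in $I$, and let $I_i$ be the $\varrho\sqrt m$-neighbourhood of $i$ in $I$, with ends rounded to $4\Z$.

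For a coarse configuration $y$ on $I'$, let $e_i(y)$ be the analogue of $e_i$ for the chains started from $y$ at time $s$ and confined to $I_i$. Put
\[
F(y)=\sum_{i\in\mathcal C}\big(\E e_i(y)^2+m^{-1/2}\big)\one\{y\le\Lambda^5m^{1/4}\text{ at both ends of }I_i\}.
\]
Let $\tilde X$ be $X^\co$ confined to $I'$ from time $0$. Both confinements cause negligible errors. By the H\"older bound for $X^\co$, it therefore suffices to bound $\E F(\tilde X_s)$.

Let $\mu$ be the invariant measure of $\tilde X$. Under $\mu$, condition on the values at the ends of $I_i$ and apply Proposition \ref{prop:eq} with $N=\sqrt m$. Together with \eqref{eq:count}, this gives
\[
\mu(F)\lesssim n^\delta m^{-1/2}\big(\varrho\sqrt m+\Lambda^{10}\sqrt m\big)\lesssim n^{2\delta}.
\]
As $\mu(F^2)$ is polynomially bounded, interpolation gives $\mu(F^p)^{1/p}\lesssim n^{3\delta}$ for some $p=p(\delta)>1$.

Let $\mathcal U=\{y:\|y-x_0\|_\infty\le2s^{1/4}\}$. To bound its measure from below, write $y=|B|$. We have $x_0\lesssim\Lambda^5s^{1/4}$ on $I'$. So the random endpoint of $B$ lies within $s^{1/4}$ of the endpoint of $x_0e_1$ with probability at least $c\Lambda^{-10}$. Also $\int_{I'}|x_0'|^2\le K^2$ and $|I'|\lesssim\varrho\sqrt s$. The Cameron--Martin formula and the small ball estimate for the Brownian bridge give $\mu(\mathcal U)\ge c\Lambda^{-10}e^{-C\varrho}$.

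For $y\in\mathcal U$ we have $\|y-x_0\|_2^2/s\lesssim\varrho$. Raise the inequality in Lemma \ref{lem:harnack} to the power $p$ and average over $y\in\mathcal U$. This yields
\[
\E F(\tilde X_s)\le e^{C\varrho}\big(\mu(F^p)/\mu(\mathcal U)\big)^{1/p}\lesssim n^{4\delta}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:nodrift}
The bound \eqref{eq:main1} holds for $f=0$.
\end{proposition}

\begin{proof}
Let $M=\lfloor n^2t\rfloor$. Below, $z'$ ranges over the coarse sites whose cells of constancy overlap that of $(M,i)$. We show that
\begin{equation}\label{eq:two}
\E\sum_i\max_{z'}|R^\co(z')-R_M(i)|^2\lesssim n^{1+\eps}(1+M)^{-1/2}.
\end{equation}
In the original units this gives
\[
\E\|(U^{n/2}_t-O^{n/2}_t)-(U^n_t-O^n_t)\|_{L^2}^2\lesssim n^{-2+\eps}t^{-1/2}.
\]
The proposition follows by summing over dyadic refinements and using Lemma \ref{lem:first} to identify the limit.

We work on $\Omega'$ and omit negligible terms. For $M<32$, the bound \eqref{eq:two} follows from $q\lesssim\Lambda$. Otherwise let $S$ be the largest power of $2$ with $2S\le M$. We move the switching time first to $S$, and then from $S$ towards $M$.

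\emph{Step 1: early times.}
For dyadic $8\le s<S$ let $t_s=2s$, and let $t_S=M$. Put
\[
r_s=R^{[s]}_{t_s}-R_{t_s},\qquad A_s=\{i:x_0(i)\le\Lambda^3s^{1/4}\}.
\]
If $i\notin A_s$, then by \eqref{eq:high} all chains exceed $2\Lambda^2$ up to time $t_{2s}\le8s$ within distance $\Lambda\sqrt s$ of $i$. By Lemma \ref{lem:Q}(ii), $r_{2s}(i)$ is then negligible. Likewise $|r_8|\lesssim\Lambda\one_{A_8}$. On $A_s$ we use \eqref{eq:comp} for the pair $X^{[s]},X$, together with \eqref{eq:linmicro}. This gives
\[
|r_{2s}|\le P^{t_{2s}-t_s}|r_s|+g_s,\qquad g_s=\big(|X^{[2s]}_{t_{2s}}-X^{[s]}_{t_{2s}}|+C\Lambda s^{-1/4}\big)\one_{A_s}.
\]

By Assumption \ref{asn}(b), the set $A_s$ is covered by $O(\Lambda^3n^{1/2}s^{-1/4})$ intervals of length $\sqrt s$. On $A_s$ we also have $X_s^\co\le\Lambda^4s^{1/4}$. Lemma \ref{lem:local} and Cauchy--Schwarz yield
\[
\E\|g_s\|_1^2\lesssim n^{1+\eps},\qquad\E\|g_s\|_2^2\lesssim n^{1+\eps}s^{-1/2}.
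\]
Now iterate the recursion. If $t_{2s}\le M/2$, use $\|P^{M-t_{2s}}g_s\|_2\lesssim M^{-1/4}\|g_s\|_1$, and treat $r_8$ in the same way. Otherwise $s\ge M/16$, and we use the $\ell^2$ bound. There are $O(\Lambda)$ terms, so
\[
\E\|R^{[S]}_M-R_M\|_2^2\lesssim n^{1+2\eps}M^{-1/2}.
\]

\emph{Step 2: late times.}
Choose multiples of $8$, $S=s_0<\dots<s_\nu$, such that $m_a=M-s_a$ satisfies $m_a/4\le m_{a+1}\le m_a/2$ and $8\le m_\nu<32$. For a site $(M,i)$, let $b$ be the first index with $X^\co_{s_b}(i)>\Lambda^4m_b^{1/4}$, or $b=\nu$ if there is none. We claim that
\[
|R^\co(z')-R^{[s_b]}_M(i)|\lesssim\Lambda m_b^{-1/4}.
\]
For $b=\nu$ this follows from Lemma \ref{lem:first} and $q\lesssim\Lambda$. Otherwise, by \eqref{eq:high}, $q$ is negligible after time $s_b$ within distance $\Lambda\sqrt{m_b}$ of $i$. The two terms are then averages of $R^\co_{s_b}$ against kernels satisfying \eqref{eq:llt}, and the claim follows from Lemma \ref{lem:first}.

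Telescoping over $a<b$ and using \eqref{eq:linmicro}, we find
\begin{multline*}
|R^\co(z')-R^{[S]}_M(i)|\lesssim\Lambda M^{-1/4}\\
+\sum_{a<\nu}\Big(|X^{[s_{a+1}]}_M(i)-X^{[s_a]}_M(i)|+\Lambda m_a^{-1/4}\Big)\one\{X^\co_{s_a}(i)\le\Lambda^4m_a^{1/4}\}.
\end{multline*}
For each $a$, cover $I$ by $O(n/\sqrt M)$ intervals of length $\sqrt{s_a}$ and apply Lemma \ref{lem:local}. Together with Step 1, this proves \eqref{eq:two}.
\end{proof}

\subsection{Adding the drift}\label{sec:drift}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We return to the original units and to general $f$. Let $\tilde\xi=\xi+f(U^n)$. By Girsanov's theorem, this is a white noise under an equivalent measure $\tilde\PP$, and all moments of $d\PP/d\tilde\PP$ are bounded uniformly in $n$. By \eqref{eq:scheme}, $U^n$ is the scheme without drift driven by $\tilde\xi$.

Let $\tilde u,\tilde O,\tilde O^n$ be the other processes without drift driven by $\tilde\xi$. Write
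\[
\tilde u-U^n=w+r,\qquad w=\tilde O-\tilde O^n.
\]
Proposition \ref{prop:nodrift} gives $\tilde\E\|r_t\|_{L^2}^2\lesssim t^{-1/2}n^{-2+2\eps}$. Since $f$ is bounded, \eqref{eq:llt} gives $|w-(O-O^n)|\lesssim n^{-1}$. It remains to estimate $u-\tilde u$.

We have $\tilde O=O+\mathcal P*f(U^n)$. By \eqref{eq:sol} and Gr\"onwall's lemma,
\[
\|u-\tilde u\|_\infty\lesssim\|\mathcal P*(f(\tilde u)-f(U^n))\|_\infty,
\]
with suprema over space and time. Taylor's formula gives
\[
f(\tilde u)-f(U^n)=f'(\tilde u)w+O(|r|+w^2).
\]
Since $\mathcal P*$ maps $L^2_{t,x}$ to $L^\infty_{t,x}$, the remainder contributes $O(n^{-1+\eps})$ in $L^2(\tilde\PP)$, by \eqref{eq:linmacro}.

For the first term let $\Xi_s(x)=\int_0^xw_s$. By \eqref{eq:linmacro}, for small $\eps$ and all $p$,
\[
\|\Xi_s(x)-\Xi_s(y)\|_{L^p(\tilde\PP)}\lesssim\min\Big(\frac{\sqrt{|x-y|\log n}}n,\frac{|x-y|}{\sqrt n}\Big)\lesssim n^{-1+4\eps}|x-y|^{1/2+3\eps}.
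\]
By Kolmogorov's criterion, the $L^p(\tilde\PP)$ norms of $\|\Xi_s\|_{C^{1/2+2\eps}}$ are $O(n^{-1+4\eps})$. The Dirichlet heat kernel at time $\tau$ has $C^{1/2}$ norm $O(\tau^{-3/4})$. So the estimate for Young integrals gives
\[
\|\mathcal P_{t-s}(f'(\tilde u_s)w_s)\|_{L^\infty}\lesssim(t-s)^{-3/4}\big(1+\|\tilde u_s\|_{C^{1/2-\eps}}\big)\|\Xi_s\|_{C^{1/2+2\eps}}.
\]
H\"older's inequality in $s$ and Lemma \ref{lem:first} now yield $\tilde\E\|u-\tilde u\|_\infty^2\lesssim n^{-2+8\eps}$.

This proves \eqref{eq:main1} under $\tilde\PP$. The error has polynomially bounded moments. By interpolation, the bound therefore holds in $L^p(\tilde\PP)$ for some $p>2$, at the cost of a factor $n^\eps$. H\"older's inequality transfers it to $\PP$. As $\eps$ is arbitrary, \eqref{eq:main1} follows. Finally, \eqref{eq:main2} follows from \eqref{eq:main1} and \eqref{eq:linmacro}.
\end{proof}

\appendix
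\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
By continuity we may assume $a,b>0$. Write $\pi=\pi_{a,b}=e^{-V}$ and $F=F_{a,b}$. Then
\[
V'(y)=2y-a\coth ay-b\coth by,\qquad V''(y)=2+\frac{a^2}{\sinh^2ay}+\frac{b^2}{\sinh^2by}.
\]

(i) Since $V''\ge2$, \cite{Caf} gives $\partial_\zeta Q=\cN'(\zeta)/\pi(x)\le2^{-1/2}$. Up to an additive constant, $\partial_a\log\pi$ equals $g(y)=y\coth ay$, and $0\le g'\le1$. Let $\mathsf y=Q(a,b,\zeta')$ with $\zeta'$ standard normal. Differentiating $F(Q)=\cN(\zeta)$ and using Hoeffding's covariance formula, we get
\[
\pi(x)\,\partial_aQ=\Cov(\one_{\mathsf y>x},g(\mathsf y))=\int k(x,y)g'(y)\,dy,\qquad k(x,y)=F(x\wedge y)(1-F(x\vee y)).
\]
This is nonnegative. As $g(\mathsf y)$ is a $2^{-1/2}$-Lipschitz function of $\zeta'$, it is at most $2^{-1/2}\Cov(\one_{\zeta'>\zeta},\zeta')=2^{-1/2}\cN'(\zeta)$. This proves the derivative bounds, which imply the upper bound on $Q$. The density of $\pi$ with respect to the law of $Q^\lin(a,b,\zeta')$ is
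\[
h(y)=\one_{y>0}\,\frac{(1-e^{-2ay})(1-e^{-2by})}{1-e^{-ab}}.
\]
It is nondecreasing, so $q\ge0$.

(ii) Since $h\le(1-e^{-ab})^{-1}$, the two laws are within $e^{-ab}$ in total variation. Hence
\[
e^{-ab}\ge\cN(\zeta+\sqrt2q)-\cN(\zeta)\gtrsim(q\wedge1)e^{-\zeta^2}.
\]
For large $a,b$ and $y\ge(a+b)/4$, the formula for $h$ shows that $F(y)-\cN(\sqrt2(y-\frac{a+b}2))$ and its first derivatives in $(a,b,y)$ are $O(e^{-ab/4})$. The second claim follows by implicit differentiation.

(iii) Let $d=\frac12(x\wedge D^{-1})$. For $|y-x|\le d$ we have $d|V'(y)|\le4$, so $\pi(y)\asymp\pi(x)$. Thus
\[
\cN'(\zeta)\gtrsim F(x)\wedge(1-F(x))\gtrsim d\,\pi(x),
\]
which is the lower bound. The density $\pi$ increases on $[0,1]$. For $x\le1$ this gives $\cN'(\zeta)\lesssim(1+|\zeta|)F(x)\le(1+|\zeta|)x\,\pi(x)$. For $x>1$ use (i).

(iv) The covariance formula applied to $V'$ gives $\int k(x,y)V''(y)\,dy=\pi(x)$. Since $g'\le1$ and $\sinh s\le se^s$,
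\[
\pi(x)\big(\tfrac12-\partial_aQ\big)\ge\frac12\int k(x,y)\,y^{-2}e^{-2ay}\,dy.
\]
We have $k(x,y)\gtrsim d\,\pi(x)$ on $[x-d/2,x]$ if $F(x)\le\frac12$, and on $[x,x+d/2]$ otherwise. Therefore $\frac12-\partial_aQ\gtrsim(d/x)^2e^{-3ax}\gtrsim D^{-4}e^{-3ax}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:harnack}]
Let $\tilde X$ start from $y$ and use the same noise as $X^x$. Before step $j+1$, move it a fraction $1/(k-j)$ of the way towards $X^x_j$. By \eqref{eq:comp},
\[
\|X^x_j-\tilde X_j\|_2\le(1-j/k)\|x-y\|_2.
\]
So each move has length at most $\|x-y\|_2/k$, and $\tilde X_k=X^x_k$.

Changing $(a,b)$ by a vector $v$ multiplies $\pi_{a,b}$ by $e^\psi$, where $\psi$ is $2|v|$-Lipschitz because $0\le g'\le1$. By Jensen's inequality $\pi_{a,b}(\psi)\le0$. Lemma \ref{lem:Q}(i) and Gaussian concentration give $\pi_{a,b}(e^{p'\psi})\le e^{C_p|v|^2}$, where $p'$ is the exponent conjugate to $p$.

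Multiplying over sites and steps, the law of $\tilde X$ has a density with respect to that of $X^y$ whose $p'$-th moment is at most $e^{C_p\|x-y\|_2^2/k}$. H\"older's inequality concludes the proof.
\end{proof}

\end{document}
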